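# Online Asymmetric TSP with Recourse

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the online asymmetric travelling salesman problem (ATSP) with recourse. Points of a directed metric arrive one at a time, and the algorithm must maintain a cheap tour while changing few arcs per arrival. For symmetric distances, constant recourse is known to suffice for a constant competitive ratio. We show that this fails for asymmetric distances, even with randomisation and amortisation. Our main result is that worst-case recourse $r$ forces a competitive ratio of $\Omega(\min\{\sqrt{\log n},\ \log n/\log r\})$ on $n$ points. A deterministic polynomial-time algorithm matches this bound whenever $2^{\sqrt{\log n}}\le r\le n$. In particular, a large constant ratio $c$ requires, and is achieved with, worst-case recourse $n^{\Theta(1/c)}$. For amortised recourse $r$ we prove a lower bound of $\Omega(\log\log n/\log(r\log\log n))$. Both lower bounds use only insertions and only the distances 0 and 1.

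## 1 Introduction

Online algorithms with *recourse* may revise a few earlier decisions whenever new input arrives. For network design in undirected metrics, a little recourse goes a long way. Without it, the best competitive ratio for online Steiner tree is $\Theta(\log n)$ [8]. With one edge swap per arrival it is constant [6].

The same holds for tours. Megow, Skutella, Verschae and Wiese [12] maintain a $(2+\varepsilon)$-competitive travelling salesman tour with constant amortised recourse. They also convert any low-recourse tree into a low-recourse tour. Together with the trees of Gu, Gupta and Kumar [6], this gives a constant-competitive tour with a constant number of changes at every arrival.

These algorithms walk around a tree, so they depend on the symmetry of the distances. Offline, symmetry is not needed for a constant approximation ratio [16]. This leaves the following question: *can a constant-competitive tour be maintained with constant recourse when distances are asymmetric?* We are not aware of earlier results on this directed version of the problem of [12].

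We answer the question in the negative. Our main result shows that a constant ratio needs polynomially many changes at some arrivals. (Section 2 gives formal definitions.)

**Theorem 1.** *Suppose a randomised algorithm for online ATSP is $c$-competitive and has worst-case recourse $r\ge2$ on all instances with at most $n$ points. Then $\log n=O(c\,(c+\log r))$, and hence*
$$c=\Omega\Big(\min\Big\{\sqrt{\log n},\ \frac{\log n}{\log r}\Big\}\Big).$$

Amortisation does not restore the guarantee of the symmetric case.

**Theorem 2.** *Suppose a randomised algorithm for online ATSP is $c$-competitive and has amortised recourse $r\ge2$ on all instances with at most $n$ points. Then $\log\log n=O(c\log(cr))$, and hence*
$$c=\Omega\Big(\frac{\log\log n}{\log(r\log\log n)}\Big).$$

Both theorems hold against an oblivious adversary and place no limit on running time. We complement them with a simple algorithm.

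**Theorem 3.** *Let $b\ge2$ be an integer and let $H=\lceil\log_b n\rceil$. On instances with at most $n$ points, online ATSP has deterministic polynomial-time algorithms with*

1. *competitive ratio $O(H)$ and worst-case recourse $3bH$;*
2. *competitive ratio $O(bH)$ and worst-case recourse $3H$.*

**Corollary 4.** *For large $n$ and $2^{\sqrt{\log n}}\le r\le n$, the optimal competitive ratio with worst-case recourse $r$ is $\Theta(\log n/\log r)$, for both deterministic and randomised algorithms. For every sufficiently large constant $c$, the worst-case recourse needed to be $c$-competitive is $n^{\Theta(1/c)}$.*

Our bounds are not tight in the remaining regimes. For worst-case recourse $\log^2 n$, the optimal ratio lies between $\Omega(\sqrt{\log n})$ and $O(\log n/\log\log n)$, and the gap is wider for constant recourse. We also do not know whether polylogarithmic *amortised* recourse permits a constant ratio.

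### 1.1 Our Techniques

Our instances come from partial orders. Moving up in the order is free and every other arc costs 1, so a tour is essentially a partition into chains. Each point has a position in an interval $(0,L)$, and positions increase along chains. The optimum always needs at most $w$ chains, for a parameter $w$. The lower bounds have three parts.

**Step 1: Charging cost to length scales.** The free arcs of a tour of cost $cw$ span a total length of at most $cwL$. We force a length of $\Omega(wL)$ at each of $N$ disjoint length scales, which gives $c=\Omega(N)$. Points arrive in batches of geometrically decreasing size, one for each scale. A batch therefore brings too little recourse to rearrange the many short arcs that are already present.

**Step 2: Hiding a direction.** The difficulty is that the algorithm has $c$ times as many chains as the optimum, and may arrange them in advance for several possible futures. We build a gadget with $M\gg c$ height functions. A batch secretly selects one of them and forces the tour to climb a large total amount in it. Any move that climbs in many height functions descends in almost as many others. Hence the short arcs chosen beforehand contribute almost nothing to the selected height in expectation. Very long arcs contribute little as well, so the climbing must be done at the scale of the batch. The optimum knows the secrets and serves all batches with the same $w$ chains.

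**Step 3: Combining the batches.** For worst-case recourse we use one batch per scale. For amortised recourse we arrange the batches in a tree and inspect a random root-to-leaf path. These two arrangements follow the epochs of Fredman and Saks [5] and the time tree of Pătraşcu and Demaine [14] from cell-probe lower bounds.

**Designing an algorithm.** Theorem 3 adapts the logarithmic method of Bentley and Saxe [3], with the rebuilding spread over time as by Overmars and van Leeuwen [13]. Each point follows an offline tour of some prefix of the input, and only a few prefixes are in use at once.

### 1.2 Related Work

Imase and Waxman [8] introduced online Steiner tree with recourse. Constant ratios with constant recourse were obtained in [12, 6], and deletions were handled by Gupta and Kumar [7] and by Łącki et al. [10]. Long et al. [11] recently gave a constant-competitive Steiner forest with logarithmic amortised recourse. Without any rearrangement, cheapest insertion of each arriving point gives an $O(\log n)$-competitive tour [15]. All of these results concern symmetric distances. The name "online TSP" is also used for routing a server in real time [1] and for placing points in an array [2], which are different problems.

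For offline ATSP, Svensson, Tarnawski and Végh [16] gave the first constant-factor approximation. The constant has since been improved several times, for example to below 15 by Vygen [17].

Our instances relate to online chain partitioning, where each element of a partial order is assigned to a chain irrevocably. Kierstead [9] showed that the number of chains can be bounded in terms of the width $w$, and Bosek and Krawczyk [4] achieved $w^{O(\log\log w)}$. Lower bounds in that model rely on irrevocability. In our model, changing two arcs can exchange arbitrarily long parts of two chains.

## 2 Preliminaries

Logarithms are base 2 unless stated otherwise, and $[M]=\{1,\dots,M\}$.

### 2.1 Online ATSP with Recourse

A *directed metric* on a set $V$ is a function $d:V\times V\to\mathbb R_{\ge0}$ with $d(p,p)=0$ and $d(p,q)\le d(p,z)+d(z,q)$. Points arrive one at a time, each with its distances to and from the earlier points. Let $V_t$ be the set of the first $t$ points.

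After arrival $t$, the algorithm outputs a *tour* $C_t$, that is, a directed Hamiltonian cycle on $V_t$. We identify a tour with its set of arcs, and a tour on at most one point has no arcs. The cost of a tour is the sum of the distances along its arcs. We write $\mathrm{OPT}_t$ for the minimum cost of a tour on $V_t$. By the triangle inequality, $\mathrm{OPT}_t$ is non-decreasing in $t$ and is at least every distance within $V_t$.

**Definition 5 (Competitive ratio and recourse).** An algorithm is *$c$-competitive* if $\mathbb E[\mathrm{cost}(C_t)]\le c\cdot\mathrm{OPT}_t$. It has *worst-case recourse* $r$ if $\mathbb E|C_t\setminus C_{t-1}|\le r$, and *amortised recourse* $r$ if $\sum_{i\le t}\mathbb E|C_i\setminus C_{i-1}|\le rt$. Each condition must hold for every instance and every $t$. Expectations are over the algorithm's random choices.

### 2.2 Metrics from Partial Orders

Let $\prec$ be a strict partial order. For distinct $p,q$, set $d(p,q)=0$ if $p\prec q$ and $d(p,q)=1$ otherwise. By transitivity, $d$ is a directed metric. We call an arc of cost 0 a *link* and an arc of cost 1 a *break*.

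Zero distances are only a convenience. Adding $1/n$ to all distances between distinct points at most doubles the cost of any tour, so our lower bounds also hold for positive distances.

## 3 A Lower Bound for Worst-Case Recourse

This section proves Theorem 1. We describe the construction for an arbitrary tree of batches, so that Section 4 can reuse it.

### 3.1 The Gadget

Let $M=2\mu+1$ and $J\ge2$ be integers. The set of *states* is
$$Q=\{(Z,k):\ Z\subseteq[M],\ |Z|=\mu+1,\ k\in\{0,\dots,J-1\}\}.$$
Thus $|Q|\le2^MJ$.

**Definition 6 (Moves).** A *move* is an ordered pair of states of one of the following kinds.

- A *stay* $(Z,k)\to(Z,k)$.
- A *step* $(Z,k)\to(Z,k+1)$, where $k<J-1$.
- An *$m$-reset* $(Z,J-1)\to\big(([M]\setminus Z)\cup\{m\},\,0\big)$, where $m\in Z$.

**Definition 7 (Heights and slopes).** For $m\in[M]$, the *$m$-height* of a state is
$$h_m(Z,k)=\begin{cases}k&\text{if }m\in Z,\\ J-k&\text{if }m\notin Z.\end{cases}$$
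The *$m$-slope* of a move $x\to y$ is 0 if the move is an $m$-reset, and $h_m(y)-h_m(x)$ otherwise.

All heights lie in $[0,J]$. An $m$-reset lowers $h_m$ by exactly $J-1$. Hence every move increases $h_m$ by at most its $m$-slope.

**Lemma 8.** *The $M$ slopes of any move lie in $\{-1,0,1\}$ and sum to at most 1.*

*Proof.* All slopes of a stay are 0. A step has slope $+1$ for the $\mu+1$ indices in $Z$ and slope $-1$ for the other $\mu$ indices.

Now consider an $m$-reset. Its $m$-slope is 0. For the $\mu$ indices in $Z\setminus\{m\}$, the height changes from $J-1$ to $J$. For the $\mu$ indices outside $Z$, it changes from 1 to 0. These slopes sum to 0. ∎

**Lemma 9.** *For every $m$ there is a permutation $\pi_m$ of $Q$ such that each pair $x\to\pi_m(x)$ is a move, and every $m$-reset is one of these pairs. The number of $m$-resets does not depend on $m$ and lies between $|Q|/(2J)$ and $|Q|/J$.*

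*Proof.* Let $\pi_m$ fix all states with $m\notin Z$. On states with $m\in Z$, let it perform the step if $k<J-1$ and the $m$-reset if $k=J-1$. The map $Z\mapsto([M]\setminus Z)\cup\{m\}$ is an involution on the $(\mu+1)$-sets containing $m$, so $\pi_m$ is a permutation. The number of $m$-resets is $\frac{\mu+1}{M}\cdot\frac{|Q|}{J}$. ∎

### 3.2 The Instance

Fix integers $N\ge1$ and $B\ge2$, and let $L=B^N$. Let $\mathcal T$ be an ordered rooted tree whose nodes have depths $0,\dots,N-1$. Each node has its own copy of the gadget. A *configuration* is a vector $\omega\in Q^{\mathcal T}$, and $w=|Q|^{|\mathcal T|}$ is the number of configurations.

Give the nodes distinct offsets $\varepsilon_v\in(0,1)$. A node $v$ of depth $\ell$ has $L_v=L/B^\ell$ *gates*, namely the real numbers
$$\varepsilon_v+jB^\ell,\qquad j=0,\dots,L_v-1.$$
All gates are distinct and lie in $(0,L)$. A *transition* at a gate of $v$ is a pair of configurations $(\omega,\omega')$ that agree outside coordinate $v$ and for which $\omega_v\to\omega'_v$ is a move.

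Each node $v$ draws a *secret* $s_v\in[M]$, uniformly and independently.

**Definition 10 (Batches).** The *batch* $X_v$ contains a point $p=(a(p),\omega^-(p),\omega^+(p))$ for every gate $a(p)$ of $v$ and every transition $(\omega^-(p),\omega^+(p))$ at that gate whose move is an $s_v$-reset.

By Lemma 9, the size of $X_v$ is $L_v$ times a factor that depends neither on $v$ nor on the secrets, and
$$\frac{wL_v}{2J}\le|X_v|\le\frac{wL_v}{J}.\tag{1}$$
The batches arrive in preorder of $\mathcal T$. Within a batch, points arrive in a fixed lexicographic order.

**Definition 11 (The order).** Let $a(p)<a(q)$. A *route* from $p$ to $q$ is a sequence of transitions that leads from $\omega^+(p)$ to $\omega^-(q)$, with one transition at each gate strictly between $a(p)$ and $a(q)$, taken in increasing order. We write $p\prec q$ if such a route exists.

Routes from $p$ to $z$ and from $z$ to $q$ can be joined by the transition of $z$. Hence $\prec$ is a strict partial order, and we use the metric of Section 2.2.

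A route may use any transitions at the gates of any nodes, whether or not their batches have arrived. Routes therefore do not depend on the secrets. In particular, the input before $X_v$ is independent of $s_v$. For each pair of potential points that has a route, we fix one route in advance.

**Lemma 12.** *For all secrets and all $t$, we have $\mathrm{OPT}_t\le w$.*

*Proof.* Start one run from each of the $w$ configurations and sweep over the gates in increasing order. At a gate of $v$, every run applies $\pi_{s_v}$ to coordinate $v$. These maps are permutations, so before each gate the runs occupy all $w$ configurations.

By Lemma 9, the transition of each point is then performed by exactly one run. The points of one run form a chain of $\prec$. Restrict these chains to $V_t$ and concatenate them cyclically. The resulting tour has at most $w$ breaks. ∎

The *span* of a link $e=(p,q)$ is $\mathrm{span}(e)=a(q)-a(p)$. We say that $e$ *crosses* the numbers in the open interval $(a(p),a(q))$.

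**Observation 13.** *In a tour $C$, each real number is crossed by at most $\mathrm{cost}(C)$ links. Consequently, the links of $C$ have total span at most $L\cdot\mathrm{cost}(C)$.*

Indeed, a tour on two or more points contains a break, because $\prec$ is acyclic. Deleting the breaks leaves $\mathrm{cost}(C)$ paths, and $a(\cdot)$ increases along each of them.

Let $S_\ell(C)$ be the total span of those links of $C$ whose span lies in $(B^\ell,B^{\ell+1}]$. These ranges are disjoint, so
$$\sum_{\ell=0}^{N-1}S_\ell(C)\le L\cdot\mathrm{cost}(C).\tag{2}$$

### 3.3 Each Batch Forces Links at Its Own Scale

From now on, expectations are over both the secrets and the algorithm's random choices. By Lemma 12, every tour of a $c$-competitive algorithm has expected cost at most $cw$.

**Lemma 14.** *Suppose that the algorithm is $c$-competitive, $M\ge32c$ and $B\ge64cJ$. Let $v$ be a node of depth $\ell$. Let $A$ be the algorithm's tour just before $X_v$ starts to arrive, and let $C$ be its tour at any fixed time when all of $X_v$ has arrived. Then*
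$$\mathbb E[S_\ell(C)]\ \ge\ \frac{3}{32}\,wL-B^\ell\cdot\mathbb E|C\setminus A|.$$

*Proof.* Write $s=s_v$ and $\delta=B^\ell$. The gates of $v$ are $\delta$ apart, and $\delta L_v=L$.

For a point $p$, let $h^-(p)$ and $h^+(p)$ be the $s$-heights of coordinate $v$ in $\omega^-(p)$ and $\omega^+(p)$. The difference $h^-(p)-h^+(p)$ equals $J-1$ if $p\in X_v$, and 0 otherwise. Define the *gain* of an arc $e=(p,q)$ as
$$g(e)=h^-(q)-h^+(p).$$
Each point has one incoming and one outgoing arc in $C$. By (1) and $J\ge2$,
$$\sum_{e\in C}g(e)=(J-1)|X_v|\ge\frac{wL_v}{4}.\tag{3}$$

For a link $e$, let $\lambda(e)$ be the number of gates of $v$ that it crosses. Let $\sigma_m(e)$ be the sum of the $m$-slopes of the moves that its fixed route makes at those gates. Coordinate $v$ changes nowhere else on the route. Lemma 8 therefore gives
$$g(e)\le\sigma_s(e),\qquad|\sigma_m(e)|\le\lambda(e),\qquad\sum_{m\in[M]}\sigma_m(e)\le\lambda(e).\tag{4}$$

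Call a link *short* if its span is at most $\delta$, *medium* if its span lies in $(\delta,B\delta]$, and *long* otherwise. We bound the gain of each class separately.

**Short links.** A short link has $\lambda(e)\le1$, and so $|\sigma_s(e)|\le1$. Since $|A|\le|C|$, we have $|A\mathbin\triangle C|\le2|C\setminus A|$. Thus
$$\sum_{e\in C\text{ short}}g(e)\ \le\sum_{e\in C\text{ short}}\sigma_s(e)\ \le\sum_{e\in A\text{ short}}\sigma_s(e)+2|C\setminus A|.$$
The tour $A$ and the routes of its links are independent of $s$. Condition on them and average over $s$. By (4) and Observation 13,
$$\frac1M\sum_{m\in[M]}\ \sum_{e\in A\text{ short}}\sigma_m(e)\ \le\ \frac1M\sum_{e\in A\text{ short}}\lambda(e)\ \le\ \frac{L_v\,\mathrm{cost}(A)}{M}.$$
As $M\ge32c$, the short links of $C$ have expected total gain at most $wL_v/32+2\,\mathbb E|C\setminus A|$.

**Medium links.** Here
$$g(e)\le\lambda(e)\le\frac{\mathrm{span}(e)}{\delta}+1\le\frac{2\,\mathrm{span}(e)}{\delta}.$$
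Their total gain is at most $2S_\ell(C)/\delta$.

**Long links and breaks.** By Observation 13, the number of long links is at most $L\,\mathrm{cost}(C)/(B\delta)=L_v\,\mathrm{cost}(C)/B$. Since $L_v\ge B$, the same quantity bounds the number of breaks. Every arc has gain at most $J$. The expected total gain of these arcs is therefore at most $2JL_vcw/B\le wL_v/32$.

Combining the three bounds with (3), we obtain
$$\frac{wL_v}{4}\le\frac{wL_v}{16}+2\,\mathbb E|C\setminus A|+\frac2\delta\,\mathbb E[S_\ell(C)].$$
Multiplying by $\delta/2$ and rearranging proves the lemma. ∎

### 3.4 Combining the Scales

*Proof of Theorem 1.* By rounding up, we may assume that $c$ and $r$ are integers. Set
$$N=16c+1,\qquad M=32c+1,\qquad J=64r,\qquad B=64cJ,$$
and let $\mathcal T$ be a path with $N$ nodes. By (1), the number of points is
$$n_0\le\frac{2wL}{J}\le(2^MJB)^N=2^{O(c(c+\log r))}.$$
It suffices to show that $n<n_0$. Suppose otherwise, so that the algorithm's guarantees apply to our instance.

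Let $C$ be the final tour, and let $A_\ell$ be the tour just before the batch of depth $\ell$. Batch sizes decrease by a factor of $B\ge2$. By (1), at most $2wL/(JB^\ell)$ points arrive after $A_\ell$. Every arc of $C\setminus A_\ell$ is added at one of these arrivals, so
$$B^\ell\cdot\mathbb E|C\setminus A_\ell|\le\frac{2rwL}{J}=\frac{wL}{32}.$$
Lemma 14 now gives $\mathbb E[S_\ell(C)]\ge wL/16$ for every $\ell$. By (2),
$$\mathbb E[\mathrm{cost}(C)]\ge\frac{Nw}{16}>cw.$$
By Lemma 12, this contradicts $c$-competitiveness. ∎

## 4 A Lower Bound for Amortised Recourse

With amortised recourse, the algorithm could save the budget of the first batch and spend it on the later ones. We prevent this by presenting many small batches, so that every depth contributes the same number of points.

*Proof of Theorem 2.* Again let $c$ and $r$ be integers. Set
$$N=16c+1,\qquad M=32c+1,\qquad J=32rN,\qquad B=64cJ,$$
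and let $\mathcal T$ be the complete $B$-ary tree with depths $0,\dots,N-1$. By (1), the batches of one depth contain at most $wL/J$ points in total. The instance thus has $n_0\le NwL/J$ points. Since $w\le(2^MJ)^{B^N}$,
$$\log\log n_0=O(N\log B)=O(c\log(cr)).$$
Suppose for a contradiction that $n\ge n_0$.

For a node $v$, let $A_v$ be the tour just before $X_v$. The batches in the subtree of $v$ arrive consecutively. Let $R_v$ be the sum of $|C_t\setminus C_{t-1}|$ over their arrivals. Subtrees rooted at the same depth are disjoint, so for every $\ell$,
$$\sum_{v\text{ of depth }\ell}\mathbb E[R_v]\le rn_0\le\frac{wL}{32}.\tag{5}$$

For a leaf $u$, let $C^u$ be the tour just after $X_u$. Let $v$ be the node of depth $\ell$ on the path from the root to $u$. Then $|C^u\setminus A_v|\le R_v$, and Lemma 14 gives
$$\mathbb E[S_\ell(C^u)]\ge\frac3{32}\,wL-B^\ell\,\mathbb E[R_v].$$

Now choose $u$ uniformly at random, independently of everything else. Then $v$ is uniform among the $B^\ell$ nodes of depth $\ell$. By (5), the average of $B^\ell\,\mathbb E[R_v]$ is at most $wL/32$. Hence $\mathbb E[S_\ell(C^u)]\ge wL/16$ for every $\ell$.

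By (2), some fixed leaf $u$ satisfies $\mathbb E[\mathrm{cost}(C^u)]\ge Nw/16>cw$. By Lemma 12, this contradicts $c$-competitiveness. ∎

## 5 An Algorithm for Online ATSP

This section proves Theorem 3 and Corollary 4. We use the following result.

**Theorem 15 ([16]).** *There are a constant $\alpha$ and a deterministic polynomial-time algorithm that, given a finite directed metric, computes a tour of cost at most $\alpha$ times the optimum.*

### 5.1 Description of Algorithm

Number the points $1,2,\dots$ in order of arrival. At time $t$, compute a tour of $V_t$ by Theorem 15, and cut it at an arbitrary arc to obtain a linear order $P_t$.

Each point $j\le t$ carries a *stamp* $\tau_t(j)\in\{j,\dots,t\}$. To form $C_t$, sort the points by stamp, order the points with stamp $\tau$ as in $P_\tau$, and close the sequence into a cycle.

The *age* of $j$ is $y=t-j$. Its *level* is $i=\lfloor\log_b y\rfloor$ if $y\ge1$, and $i=0$ if $y=0$. The two parts of Theorem 3 use the following two rules, respectively:
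$$\text{(I)}\quad\tau_t(j)=\Big(\Big\lfloor\frac j{b^i}\Big\rfloor+\Big\lfloor\frac y{b^i}\Big\rfloor\Big)b^i,\qquad\qquad\text{(II)}\quad\tau_t(j)=\Big\lceil\frac j{b^i}\Big\rceil b^i.$$

### 5.2 Correctness

**Lemma 16.** *Let $2\le t\le n$. Both rules satisfy $j\le\tau_t(j)\le t$. Moreover, at time $t$:*

1. *under rule (I), at most $2H$ stamps are in use and at most $(b-1)H$ points change their stamp;*
2. *under rule (II), at most $(b+1)H$ stamps are in use and at most $H-1$ points change their stamp.*

*Proof.* Ages are smaller than $b^H$, so levels lie in $\{0,\dots,H-1\}$.

Consider rule (I). At level 0 the stamp is $t$. At a level $i\ge1$ we have $y\ge b^i$, so the stamp exceeds $j$. At every level $i$, the stamp is a multiple of $b^i$ in $(t-2b^i,t]$, which leaves two possible values. The stamp of $j$ depends only on $j$, $i$ and $\lfloor y/b^i\rfloor$. It can therefore change only when the age becomes $qb^i$ with $1\le q<b$. There are at most $(b-1)H$ such ages, and each age belongs to at most one point.

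Consider rule (II). At level 0 the stamp is $j$. At a level $i\ge1$ it lies in $[j,j+b^i)$, and $j+b^i\le t$. The points of level $i$ form an interval of at most $b^{i+1}$ indices, so they use at most $b+1$ stamps. A stamp can change only when the age becomes $b^i$ with $1\le i\le H-1$. ∎

### 5.3 Cost Analysis

**Lemma 17.** *If $k$ stamps are in use at time $t$, then $\mathrm{cost}(C_t)\le k(\alpha+1)\,\mathrm{OPT}_t$. If $q$ points change their stamp at time $t$, then $|C_t\setminus C_{t-1}|\le3q+2$.*

*Proof.* The points with stamp $\tau$ form a subsequence of $P_\tau$. By the triangle inequality, the path through them costs at most $\alpha\,\mathrm{OPT}_\tau\le\alpha\,\mathrm{OPT}_t$. The tour consists of $k$ such paths and $k$ further arcs, each of cost at most $\mathrm{OPT}_t$.

The points that keep their stamps also keep their relative order. So $C_t$ arises from $C_{t-1}$ by deleting $q$ points and inserting $q+1$ points. A deletion creates at most one arc, and an insertion creates at most two. ∎

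Lemmas 16 and 17 together prove Theorem 3.

*Proof of Corollary 4.* Let $2^{\sqrt{\log n}}\le r\le n$. Then $\log n/\log r\le\sqrt{\log n}$, so Theorem 1 gives the lower bound $\Omega(\log n/\log r)$.

For large $n$ we also have $r\ge\max\{144,\log^2n\}$. Apply Theorem 3(1) with $b=\lfloor\sqrt r/6\rfloor\ge2$. Since $H\le\lceil\log n\rceil\le2\sqrt r$, the recourse is at most $3bH\le r$. The competitive ratio is $O(H)=O(\log n/\log r)$.

Finally, let $c$ be a sufficiently large constant. Theorem 1 gives $\log r\ge\Omega((\log n)/c)-c$, that is, $r\ge n^{\Omega(1/c)}$ for large $n$. Conversely, let $k=\lfloor c/(2\alpha+2)\rfloor$ and use rule (I) with $b=\lceil n^{1/k}\rceil$, so that $H\le k$. By Lemmas 16 and 17, this algorithm is $c$-competitive and has worst-case recourse at most $3k\lceil n^{1/k}\rceil=n^{O(1/c)}$. ∎
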